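\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand\upT{\textup{T}}
\newcommand\upp{\textup{per}}
\newcommand\upe{\textup{e}}
\newcommand{\vect}[1]{\bm{\mathbf{#1}}}
\newcommand\veL{\vect{L}}
\newcommand\veS{\vect{S}}
\newcommand\veP{\vect{P}}
\newcommand\veY{\vect{Y}}
\newcommand\vea{\vect{a}}
\newcommand\veb{\vect{b}}
\newcommand\veu{\vect{u}}
\newcommand\vev{\vect{v}}
\newcommand\vew{\vect{w}}
\newcommand\vez{\vect{0}}
\newcommand\veo{\vect{1}}
\newcommand\caP{\mathcal{P}}
\newcommand\caC{\mathcal{C}}
\newcommand\caB{\mathcal{B}}
\newcommand\caL{\mathcal{L}}
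\newcommand\caU{\mathcal{U}}
\newcommand\cbQ{\bm{\mathcal{Q}}}
\newcommand\cbD{\bm{\mathcal{D}}}
\newcommand\cbG{\bm{\mathcal{G}}}
\newcommand\cbK{\bm{\mathcal{K}}}
\newcommand\cbR{\bm{\mathcal{R}}}
\newcommand\cbS{\bm{\mathcal{S}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title[Generalized principal eigenvalues without Harnack inequality]
{Generalized principal eigenvalues of space-time periodic cooperative
operators, without Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the two generalized principal eigenvalues of a
space-time periodic cooperative parabolic operator in the whole space.
Girardin and Mazari-Fouquer proved that they are the value at the origin and
the uniquely attained maximum of a family of periodic principal eigenvalues.
We give a short proof of their full theorem. Its main step consists in
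touching a super-solution from below twice. It needs no Harnack inequality,
no Dirichlet problem and no convergence of a sequence of functions. We also
shorten the proof of their optimization theorem for doubly stochastic
mutation matrices, replacing an infinite sequence of rank-one corrections by
a single sorting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fate of a small population in a periodic habitat depends on the signs of
certain principal eigenvalues. In the whole space these are defined through
positive super- and sub-solutions, and the first task of the theory is to
express them by problems posed on one periodicity cell. For cooperative
parabolic systems this was done by Girardin and Mazari-Fouquer \cite{GM}. We
show here that their result follows from little more than the second
derivative test.

The rest of Section 1 gives the setting, the earlier work and the statements.
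Section 2 collects the tools, and the theorems are proved in Section 3.

\subsection{Scope of the paper}

Let $n,N\geq 1$ and $[N]=\{1,\dots,N\}$. For $\veu:\R\times\R^n\to\R^N$, set
\[
 (\cbQ\veu)_i=\caP_iu_i-\sum_{j=1}^N l_{i,j}u_j,\qquad
 \caP_iu=\partial_tu-\nabla\cdot(A_i\nabla u)+q_i\cdot\nabla u,
\]
and $\veL=(l_{i,j})$. The assumptions are those of \cite{GM}.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{A1} The matrices $A_i$ are symmetric and uniformly positive
definite.
\item\label{A2} If $i\neq j$, then $l_{i,j}\geq 0$.
\item\label{A3} $\veL$ is \emph{irreducible}: there is no partition of $[N]$
into nonempty sets $I,J$ such that $l_{i,j}\equiv 0$ for all
$(i,j)\in J\times I$.
\item\label{A4} All coefficients are $T$-periodic in $t$ and
$L_\alpha$-periodic in each $x_\alpha$. For some $\delta\in(0,1)$, the $A_i$
are of class $\caC^{\delta/2,1+\delta}$, and the $q_i$ and $\veL$ are of class
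$\caC^{\delta/2,\delta}$.
\end{enumerate}

Our main object is \cite[Theorem 1.1]{GM}, on which that paper is built. Its
proof is entirely contained in Subsections \ref{sec:contact} and
\ref{sec:proof_main}. We also treat \cite[Theorem 1.18]{GM}, the optimization
result singled out in the abstract of \cite{GM}. The two proofs are
independent, and neither uses a result of \cite{GM}.

\subsection{Notations}

Inequalities between vectors hold component by component, and a vector is
\emph{positive} if all its components are. We write $\veo=(1,\dots,1)^\upT$,
$(\vect{e}_i)$ for the canonical basis, $B_R$ for the open ball of $\R^n$ with
center $0$ and radius $R$, $\nabla^2$ for the spatial Hessian, and
$\upe_z(x)=\upe^{z\cdot x}$. ``Periodic'' alone means periodic in space and
time.

Let $\caU$ be the set of positive, time periodic functions in
$\caC^{1,2}(\R\times\R^n,\R^N)$, and $\caU_\upp$ the set of its periodic
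elements. For a positive function $\veu$, we abbreviate
\[
 \Lambda_i[\veu]=\frac{(\cbQ\veu)_i}{u_i}.
\]

\subsection{Generalized principal eigenvalues and earlier proofs}

For $z\in\R^n$, let $\cbQ_z=\upe_{-z}\cbQ\upe_z$. Its periodic principal
eigenpair $(\lambda_{1,z},\veu_z)\in\R\times\caU_\upp$, given by the
Krein--Rutman theorem, is defined by $\cbQ_z\veu_z=\lambda_{1,z}\veu_z$, that
is,
\begin{equation}\label{eq:floquet}
 \Lambda_i[\upe_z\veu_z]=\lambda_{1,z}\quad\text{for all }i\in[N].
\end{equation}
As in \cite{GM}, these classical eigenpairs are the starting point. The
generalized principal eigenvalues are
\begin{align*}
 \lambda_1&=\sup\{\lambda\in\R\ |\ \exists\veu\in\caU,\
 \cbQ\veu\geq\lambda\veu\},\\
 \lambda_1'&=\inf\{\lambda\in\R\ |\ \exists\veu\in\caU\cap
 \mathcal{W}^{1,\infty},\ \cbQ\veu\leq\lambda\veu\}.
\end{align*}

For scalar elliptic operators, the link between positive solutions and the
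functions $\upe_z\veu_z$ goes back to Agmon \cite{Agmon}; see the survey
\cite[Section 10]{Pinchover}. Nadin \cite{Nadin} proved
$\lambda_1=\max_z\lambda_{1,z}$ for scalar parabolic operators. Versions for
time independent systems appear in Griette--Matano \cite{GrietteMatano} and
Deng--Ducrot--Griette \cite{DDG}, and a nonlocal version in Vo--Xin
\cite{VoXin}.

The proof in \cite{GM} follows the plan of \cite{Nadin}. It first establishes
a Harnack inequality for systems that satisfy \ref{A3} but may be reducible at
every point. It then builds an eigenfunction for $\lambda_1$ as a limit of
Dirichlet eigenfunctions, and brings it to the form $\upe_z\veu_z$ by $n$
successive limits of translates. A further limit of translates identifies
$\lambda_1'$, and the strict concavity of $z\mapsto\lambda_{1,z}$ gives the
uniqueness of the maximizer. We keep only the last of these steps, and only at
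a midpoint.

\subsection{Results}

\subsubsection{Existence and characterization}

\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{thm:main}
Assume \ref{A1}--\ref{A4}. Then $\lambda_1$ and $\lambda_1'$ are finite,
\[
 \lambda_1'=\lambda_{1,0}\leq\max_{z\in\R^n}\lambda_{1,z}=\lambda_1,
\]
and the maximum is attained at exactly one point $z^\star$. In particular
$\cbQ\veu_0=\lambda_1'\veu_0$, and
$\cbQ(\upe_z\veu_z)=\lambda_1\upe_z\veu_z$ if and only if $z=z^\star$.
Moreover, for all $z\in\R^n$,
\begin{equation}\label{eq:CW}
 \lambda_{1,z}
 =\max_{\veu\in\caU_\upp}\min_{i,t,x}\frac{(\cbQ_z\veu)_i}{u_i}
 =\min_{\veu\in\caU_\upp}\max_{i,t,x}\frac{(\cbQ_z\veu)_i}{u_i},
\end{equation}
and
\begin{equation}\label{eq:CW1}
 \lambda_1=\max_{\veu\in\caU}\min_{i\in[N]}\inf_{\R\times\R^n}
 \frac{(\cbQ\veu)_i}{u_i}.
\end{equation}
\end{thm}

The difficulty is to extract a vector $z$ from super-solutions about which
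nothing is known at infinity. We touch a super-solution from below by a
multiple of a wide explicit bump, and read $z$ off the logarithmic gradient of
the bump at the contact point. We then multiply the bump by $\veu_z$ and touch
again. The contact point moves little compared with the width of the bump, and
the second derivative test there gives $\lambda_1\leq\lambda_{1,z}$.

This is a form of the perturbed test function method of Evans \cite{Evans},
used in the one-sided spirit of Barles--Perthame \cite{BarlesPerthame}. The
closest work we know of is that of Piatnitski and Rybalko \cite{PR}. They
apply the method to Dirichlet eigenvalues of scalar elliptic operators with
oscillating coefficients, after obtaining compactness from the Harnack
inequality. Our observation is that only the rescaled contact points need to
converge, and that ellipticity alone keeps them away from the boundary.

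\subsubsection{Optimization}

Let $\caB_m$ be the set of $m\times m$ doubly stochastic matrices, namely
nonnegative matrices whose rows and columns all sum to $1$. Let $\cbS$ be the
set of measurable periodic functions with values in $\caB_N$, and
$\cbS_{\{0,1\}}$ the subset of those whose values are permutation matrices
almost everywhere.

\begin{thm}[{\cite[Theorem 1.18]{GM}}]\label{thm:optim}
Let the $\caP_i$ be as above, let $\vect{r},\bm{\mu}:\R\times\R^n\to\R^N$ be
bounded, measurable and periodic with $\bm{\mu}\geq\vez$, and let
\[
 \veL(\veS)=\diag(\vect{r})+(\veS-\vect{I})\diag(\bm{\mu}).
\]
For each $z\in\R^n$, the map $\veS\in\cbS\mapsto\lambda_{1,z}(\veL(\veS))$
attains its minimum and its maximum at elements of $\cbS_{\{0,1\}}$.
\end{thm}

Here $\veL(\veS)$ may be discontinuous or reducible. As in \cite{GM},
$\lambda_{1,z}$ is then defined by continuous extension; we construct the
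extension in Subsection \ref{sec:measurable}.

For constant matrices, the result is due to Axtell, Han, Hershkowitz, Neumann
and Sze \cite{AHHNS,NS}. The proof in \cite{GM} adapts the rank-one
corrections of \cite{NS}. Each correction creates an entry equal to $1$ on
part of the cell, and up to $N$ infinite sequences of corrections are
performed. From these works we take the use of the first-order optimality
condition, and the remark that a perturbation which annihilates the right or
the left eigenfunction preserves the eigenvalue. We show that one perturbation
of each kind is enough. In the irreducible case, if $\veS$ is an optimizer
with eigenfunction $\veu$, the resulting permutation simply arranges
$\diag(\bm{\mu})\veu$ in the same order as $\veS\diag(\bm{\mu})\veu$.

\section{Preliminaries}

\subsection{Contact points}\label{sec:contact}

By \ref{A4}, we can write
$\caP_iu=\partial_tu-\tr(A_i\nabla^2u)+\tilde q_i\cdot\nabla u$ with
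$\tilde q_i$ bounded.

\begin{lem}\label{lem:contact}
Let $\Omega\subset\R^n$ be open and let
$\veu,\vev\in\caC^{1,2}(\R\times\Omega,\R^N)$ be positive. If the ratio
$u_i(t,x)/v_i(t,x)$ attains its minimum over $[N]\times\R\times\Omega$ at some
point $(i,t,x)$, then $\Lambda_i[\veu](t,x)\leq\Lambda_i[\vev](t,x)$.
\end{lem}

\begin{proof}
Let $\kappa$ be the minimum and $\vew=\veu-\kappa\vev\geq\vez$. At $(t,x)$,
the functions $w_i$, $\partial_tw_i$ and $\nabla w_i$ vanish and $\nabla^2w_i$
is positive semidefinite. By \ref{A1} and \ref{A2}, $(\cbQ\vew)_i\leq 0$
there. Divide by $u_i=\kappa v_i$.
\end{proof}

If $g=g(x)$ is of class $\caC^2$ and $\vev$ is positive, the product rule
gives
\[
 \Lambda_i[\upe^g\vev]=\Lambda_i[\vev]-\nabla g\cdot A_i\nabla g
 +(\tilde q_i-2A_i\nabla\ln v_i)\cdot\nabla g-\tr(A_i\nabla^2g).
\]
We use this in two cases. With $\vev=\veo$, \ref{A1} yields constants
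$\theta,C>0$ such that
\begin{equation}\label{eq:rough}
 \Lambda_i[\upe^g\veo]\leq C-\theta|\nabla g|^2+C|\nabla^2g|.
\end{equation}
With $\vev=\upe_z\veu_z$, for which $\nabla\ln v_i$ is bounded, and with
$g-z\cdot x$ in place of $g$, \eqref{eq:floquet} yields $C_z>0$ such that
\begin{equation}\label{eq:fine}
 \big|\Lambda_i[\upe^g\veu_z]-\lambda_{1,z}\big|
 \leq C_z\left(|\nabla g-z|+|\nabla g-z|^2+|\nabla^2g|\right).
\end{equation}
Both estimates are pointwise, $|\nabla^2 g|$ is the operator norm, and the
constants do not depend on $g$, $i$, $t$ or $x$.

For the uniqueness of $z^\star$ we need the \emph{scalar} strong maximum
principle \cite[Chapter 3]{PW}: if $\varphi\in\caC^{1,2}(\R\times\R^n)$ is
nonnegative and time periodic, satisfies $\caP_i\varphi+\gamma\varphi\geq 0$
with $\gamma$ bounded, and vanishes at one point, then $\varphi\equiv 0$.

\subsection{Bounded measurable couplings}\label{sec:measurable}

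This subsection serves only for Theorem \ref{thm:optim}. Fix $z\in\R^n$ and
$p=n+3$, and let $\mathcal{D}_i=\upe_{-z}\caP_i\upe_z$ and
$\cbD=\diag(\mathcal{D}_i)$. All functions here are periodic, integrals are
taken over one space-time cell, and $\mathcal{W}$ is the space of functions
$w$ with $w,\partial_tw,\nabla w,\nabla^2w\in\caL^p$. We use three classical
facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The space $\mathcal{W}$ embeds compactly in the continuous
functions. For large $c$, the scalar operator
$\mathcal{D}_i+c:\mathcal{W}\to\caL^p$ is an isomorphism. Its inverse has norm
$O(1/c)$ on $\caL^p$ and maps nonnegative nonzero functions to positive ones
\cite{Krylov}, \cite[Chapter VII]{Lieberman}.
\item\label{F2} If a compact, order preserving linear operator on $\caL^p$ has
spectral radius $\rho>0$, then both it and its adjoint have a nonnegative
eigenfunction for the eigenvalue $\rho$ \cite{KR}.
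\item\label{F3} On compact operators, the spectral radius is continuous for
the operator norm \cite{Newburgh}.
\end{enumerate}

Adding a constant to the diagonal of $\veL$ only shifts the eigenvalue. We
therefore fix $K>0$ and work in the set $\cbK$ of measurable matrix fields
with entries in $[0,K]$, reading \ref{A3} almost everywhere. Fix $c$ so large
that $\cbR=(\cbD+c)^{-1}$ satisfies $\|\veL\cbR\|\leq 1/2$ on $\caL^p$ for all
$\veL\in\cbK$. Then
\begin{equation}\label{eq:series}
 \cbG_{\veL}=(\cbD+c-\veL)^{-1}=\cbR\sum_{k\geq 0}(\veL\cbR)^k
\end{equation}
is order preserving, and it maps the unit ball of $\caL^p$ into a compact set
that does not depend on $\veL$. Since
$\cbG_{\veL}\veo\geq\cbR\veo\geq\kappa\veo$ for some $\kappa>0$, its spectral
radius $\rho(\cbG_{\veL})$ is positive. Define
\[
 \lambda(\veL)=\rho(\cbG_{\veL})^{-1}-c.
\]
By \ref{F2} we can choose nonnegative $\veu_{\veL}\in\mathcal{W}$ and
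$\vev_{\veL}\in\caL^{p'}\setminus\{\vez\}$, with
$\|\veu_{\veL}\|_{\caL^p}=1$, such that
\[
 (\cbD-\veL-\lambda(\veL))\veu_{\veL}=\vez,\qquad
 \int\vev_{\veL}^\upT(\cbD-\veL-\lambda(\veL))\vew=0
 \quad\text{for all }\vew\in\mathcal{W}.
\]
The choice $\vew=\veu_z$ shows that $\lambda(\veL)=\lambda_{1,z}$ when $\veL$
satisfies \ref{A3} and \ref{A4}. The choice $\vew=\veu_{\veL'}$ gives
\begin{equation}\label{eq:duality}
 (\lambda(\veL)-\lambda(\veL'))\int\vev_{\veL}^\upT\veu_{\veL'}
 =\int\vev_{\veL}^\upT(\veL'-\veL)\veu_{\veL'}
 \quad\text{for all }\veL,\veL'\in\cbK.
\end{equation}

\begin{lem}\label{lem:spectral}
The following properties hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\lambda$ is weak-$\star$ continuous on $\cbK$. It is thus the
continuous extension of $\lambda_{1,z}$.
\item If $\veL$ is block triangular with diagonal blocks $\veL_1,\veL_2$, then
$\lambda(\veL)=\min(\lambda(\veL_1),\lambda(\veL_2))$, where each block is
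paired with its own operators $\mathcal{D}_i$.
\item If $\veL$ or $\veL'$ is irreducible, then
$\int\vev_{\veL}^\upT\veu_{\veL'}>0$.
\item If $\veL$ is irreducible, then $\veu_{\veL}$ is unique, and
$\veu_{\veL'}\to\veu_{\veL}$ in $\caL^p$ as $\veL'\to\veL$ weak-$\star$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\veL_k\to\veL$ weak-$\star$. As $\cbG_{\veL}$ is compact, the
uniformly bounded operators $\cbG_{\veL}(\veL_k-\veL)$ tend to $0$ pointwise
on $\caL^p$, hence uniformly on compact sets. So
$\cbG_{\veL_k}-\cbG_{\veL}=\cbG_{\veL}(\veL_k-\veL)\cbG_{\veL_k}$ tends to $0$
in norm, and \ref{F3} applies. Smooth matrix fields with positive entries are
dense in $\cbK$.

(ii) By \eqref{eq:series}, $\cbG_{\veL}$ is block triangular with diagonal
blocks $\cbG_{\veL_1},\cbG_{\veL_2}$.

(iii) Let $\veL$ be irreducible and let $\vect{f}\geq\vez$ be nonzero. By
\ref{F1}, some component of $\cbR\vect{f}$ is positive. If the $j$-th
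component of $\cbR(\veL\cbR)^k\vect{f}$ is positive and $l_{i,j}\not\equiv 0$,
then so is the $i$-th component of the next term of the series. Hence
$\cbG_{\veL}\vect{f}$ is positive. It follows that $\veu_{\veL}$ is positive
and that
$\int\vev_{\veL}^\upT\vect{f}
=(\lambda(\veL)+c)\int\vev_{\veL}^\upT\cbG_{\veL}\vect{f}>0$.
These two facts give the two cases of (iii).

(iv) Let $\veu$ be a nonnegative eigenfunction for $\lambda(\veL)$, and let
$\kappa$ be maximal such that $\vew=\veu-\kappa\veu_{\veL}\geq\vez$. Then
$\vew=(\lambda(\veL)+c)\cbG_{\veL}\vew$ is not positive, so $\vew=\vez$.
Finally, the functions
$\veu_{\veL'}=(\lambda(\veL')+c)\cbG_{\veL'}\veu_{\veL'}$ lie in a compact
set. By the norm convergence in (i) and by uniqueness, $\veu_{\veL}$ is their
only limit point.
\end{proof}

\section{Proofs}

\subsection{Existence and characterization: proof of Theorem
\ref{thm:main}}\label{sec:proof_main}

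\subsubsection{The eigenvalue $\lambda_1$}

\begin{prop}\label{prop:max}
We have $\lambda_1=\max_{z\in\R^n}\lambda_{1,z}$. In particular $\lambda_1$ is
finite.
\end{prop}

\begin{proof}
By \eqref{eq:floquet}, $\lambda_{1,z}\leq\lambda_1\leq+\infty$ for all $z$. It
suffices to find one $z$ with $\lambda_1\leq\lambda_{1,z}$. By definition of
$\lambda_1$, there are real numbers $\nu_k\to\lambda_1$ and functions
$\veu^k\in\caU$ with $\Lambda_i[\veu^k]\geq\nu_k$ for all $i$. The sequence
$(\nu_k)$ is bounded below.

For $\xi\in B_1$, let $h(\xi)=\ln(1-|\xi|^2)$. Then
\[
 \nabla h=\frac{-2\xi}{1-|\xi|^2},\qquad
 -\nabla^2h=(2-\xi\cdot\nabla h)\,\textup{Id}+\nabla h\otimes\nabla h,
\]
so that $|\nabla^2h|\leq 3(1+|\nabla h|^2)$. For $x\in B_k$, let
$h_k(x)=kh(x/k)$.

\step{Step 1: a first contact selects $z$}
The function
\[
 \Phi_k(i,t,x)=\ln u^k_i(t,x)-h_k(x)
\]
is time periodic and tends uniformly to $+\infty$ as $|x|\to k$. It therefore
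attains its minimum $m_k$ over $[N]\times\R\times B_k$, at a point whose space
coordinate we call $x_k$. Let $z_k=\nabla h(x_k/k)$. Lemma \ref{lem:contact}
with $\vev=\upe^{h_k}\veo$ and \eqref{eq:rough} give
\[
 \nu_k\leq C-\theta|z_k|^2+\frac{3C}{k}(1+|z_k|^2).
\]
Hence $(z_k)$ is bounded. Since $|\nabla h|$ blows up at $\partial B_1$, we
can extract a subsequence along which $x_k/k\to\xi\in B_1$. Set
$z=\nabla h(\xi)$.

\step{Step 2: a second contact gives $\lambda_1\leq\lambda_{1,z}$}
Let $g_k(x)=h_k(x)-|x-x_k|^2/k$ and $M=\max_{i,t,x}|\ln u_{z,i}|$. As in
Step 1, the function
\[
 \Psi_k(i,t,x)=\ln\frac{u_i^k}{\upe^{g_k}u_{z,i}}
 =\Phi_k(i,t,x)+\frac{|x-x_k|^2}{k}-\ln u_{z,i}(t,x)
\]
attains its minimum, at a point with space coordinate $y_k\in B_k$. Using
$\Phi_k\geq m_k$ for the lower bound and the minimum point of $\Phi_k$ for the
upper bound, we get
\[
 m_k+\frac{|y_k-x_k|^2}{k}-M\leq\min\Psi_k\leq m_k+M.
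\]
Thus $|y_k-x_k|\leq\sqrt{2Mk}$. Consequently $y_k/k\to\xi$ and
\begin{align*}
 \nabla g_k(y_k)&=\nabla h(y_k/k)-\tfrac{2}{k}(y_k-x_k)\to z,\\
 \nabla^2g_k(y_k)&=\tfrac1k\left(\nabla^2h(y_k/k)-2\,\textup{Id}\right)\to 0.
\end{align*}
Lemma \ref{lem:contact} with $\vev=\upe^{g_k}\veu_z$ and \eqref{eq:fine} now
give $\nu_k\leq\lambda_{1,z}+o(1)$. Hence $\lambda_1\leq\lambda_{1,z}$.
\end{proof}

The next argument is the usual one by geometric means, due to Kingman
\cite{Kingman} and Nussbaum \cite{Nussbaum} for matrices and used in
\cite{Nadin,GM}.

\begin{prop}\label{prop:unique}
There is only one $z\in\R^n$ such that $\lambda_{1,z}=\lambda_1$.
\end{prop}

\begin{proof}
Let $z^+,z^-$ be two such points and $z$ their midpoint. Set
\[
 \vev^\pm=\upe_{z^\pm}\veu_{z^\pm},\qquad w_i=\sqrt{v_i^+v_i^-},\qquad
 f_i=\ln(v_i^+/v_i^-).
\]
The identity
$\upe^{-g}\caP_i\upe^g=\caP_ig-\nabla g\cdot A_i\nabla g$, valid for
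$g=g(t,x)$, gives
\[
 \frac{\caP_iw_i}{w_i}
 =\frac12\left(\frac{\caP_iv_i^+}{v_i^+}+\frac{\caP_iv_i^-}{v_i^-}\right)
 +\frac14\nabla f_i\cdot A_i\nabla f_i.
\]
Moreover $w_j/w_i\leq\frac12(v_j^+/v_i^++v_j^-/v_i^-)$, with equality if
$j=i$. By \ref{A2} and \eqref{eq:floquet},
\[
 \Lambda_i[\vew]\geq\lambda_1+\tfrac14\nabla f_i\cdot A_i\nabla f_i
 \quad\text{for all }i\in[N].
\]
Since $\upe_{-z}\vew$ is periodic, there is $\kappa>0$ such that
$\bm{\varphi}=\vew-\kappa\upe_z\veu_z$ is nonnegative and one of its
components $\varphi_i$ vanishes at some point. By \ref{A2} and
$\lambda_{1,z}\leq\lambda_1$,
\[
 (\caP_i-l_{i,i}-\lambda_1)\varphi_i
 \geq(\cbQ\bm{\varphi})_i-\lambda_1\varphi_i
 \geq\tfrac14w_i\nabla f_i\cdot A_i\nabla f_i\geq 0.
\]
The scalar strong maximum principle gives $\varphi_i\equiv 0$, and the same
line then gives $\nabla f_i\equiv 0$. As $f_i-(z^+-z^-)\cdot x$ is periodic,
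$z^+=z^-$.
\end{proof}

\subsubsection{The eigenvalue $\lambda_1'$}

Here a standard penalization suffices; compare Berestycki--Rossi \cite{BR}.

\begin{prop}\label{prop:prime}
We have $\lambda_1'=\lambda_{1,0}$.
\end{prop}

\begin{proof}
The test function $\veu_0$ shows that $\lambda_1'\leq\lambda_{1,0}$.
Conversely, let $\vev\in\caU$ be bounded with $\cbQ\vev\leq\lambda\vev$. Let
$\varepsilon\in(0,1)$ and $g(x)=\varepsilon\sqrt{1+|x|^2}$, so that
$|\nabla g|\leq\varepsilon$ and $|\nabla^2g|\leq\varepsilon$. The ratio
$\upe^gu_{0,i}/v_i$ is time periodic and tends uniformly to $+\infty$ as
$|x|\to\infty$, so it attains its minimum. Lemma \ref{lem:contact} and
\eqref{eq:fine} give $\lambda_{1,0}-3C_0\varepsilon\leq\lambda$. Let
$\varepsilon\to 0$.
\end{proof}

\subsubsection{The max--min and min--max formulas}

\begin{prop}\label{prop:CW}
Formulas \eqref{eq:CW} and \eqref{eq:CW1} hold.
\end{prop}

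\begin{proof}
If $\veu\in\caU_\upp$, the ratio $u_i/u_{z,i}$ attains its minimum and its
maximum. Lemma \ref{lem:contact}, applied to $\upe_z\veu$ and $\upe_z\veu_z$
in both orders, gives
\[
 \min_{i,t,x}\frac{(\cbQ_z\veu)_i}{u_i}\leq\lambda_{1,z}
 \leq\max_{i,t,x}\frac{(\cbQ_z\veu)_i}{u_i},
\]
with equalities for $\veu=\veu_z$. If $\veu\in\caU$, then
$\min_i\inf\Lambda_i[\veu]\leq\lambda_1$ by definition of $\lambda_1$, with
equality for $\veu=\upe_{z^\star}\veu_{z^\star}$.
\end{proof}

Propositions \ref{prop:max}--\ref{prop:CW} and \eqref{eq:floquet} contain all
the assertions of Theorem \ref{thm:main}.

\begin{rem}
The convergence of the Dirichlet principal eigenvalues
$\lambda_{1,\textup{Dir}}(B_R)$ to $\lambda_1$, which is an ingredient in
\cite{Nadin,GM}, is now a consequence. Lemma \ref{lem:contact}, applied to
$\upe_{z^\star}\veu_{z^\star}$ and a Dirichlet eigenfunction, gives
$\lambda_1\leq\lambda_{1,\textup{Dir}}(B_R)$. The proof of Proposition
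\ref{prop:max} uses $\veu^k$ only on $\R\times\overline{B_k}$. It thus applies
to Dirichlet eigenfunctions in balls of radii $R_k>k$, and gives
$\limsup_{R\to\infty}\lambda_{1,\textup{Dir}}(B_R)\leq\lambda_1$.
\end{rem}

\subsection{Optimization: proof of Theorem \ref{thm:optim}}

\subsubsection{A sorting lemma}

For $\vea\in\R^m$, let $\sigma_k(\vea)$ be the sum of the $k$ largest entries
of $\vea$. A theorem of Hardy, Littlewood and P\'olya \cite[Theorem 46]{HLP}
states that $\veb\in\caB_m\vea$ if and only if
$\sigma_k(\veb)\leq\sigma_k(\vea)$ for all $k\in[m]$, with equality for $k=m$.
The next proof rests on the familiar description of the faces of the polytope
$\caB_m\vea$ by the cases of equality.

\begin{lem}\label{lem:sorting}
Let $\vea\in\R^m$ and $\veb\in\caB_m\vea$. There exist $\veS'\in\caB_m$ and a
permutation matrix $\veP$, both Borel functions of $(\vea,\veb)$, such that
$\veS'\vea=\veb$ and
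\[
 \vev^\upT\veS'=\vev^\upT\veP
\]
for every $\vev\in\R^m$ such that $\vev^\upT\veb$ is the maximum or the
minimum of $\vev^\upT\veY\vea$ over $\veY\in\caB_m$.
\end{lem}

\begin{proof}
After permuting columns and rows, we may assume that $\vea$ and $\veb$ are
both nonincreasing. In these coordinates we take $\veP=\vect{I}$. Cut $[m]$
into intervals, with a cut after each $k$ such that
$\sigma_k(\veb)=\sigma_k(\vea)$. On each interval $J$, the restrictions
$\vea_J$ and $\veb_J$ have the same sum, and
\begin{equation}\label{eq:strict}
 \sigma_k(\veb_J)<\sigma_k(\vea_J)\quad\text{for }1\leq k<|J|.
\end{equation}
Hence $\veb_J=\veS_J\vea_J$ for some $\veS_J\in\caB_{|J|}$. Let $\veS'$ be
block diagonal with blocks $\veS_J$.

If $i,j\in J$ and $\varepsilon$ is small, \eqref{eq:strict} remains true for
$\veb\pm\varepsilon(\vect{e}_i-\vect{e}_j)$. Both vectors therefore belong to
$\caB_m\vea$, and the extremality of $\vev^\upT\veb$ forces $v_i=v_j$. So
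$\vev$ is constant on each interval, and $\vev^\upT\veS'=\vev^\upT$.

For measurability, break ties by index when sorting. The permutations and the
intervals are then constant on finitely many Borel sets. Choose $\veS_J$ of
least Euclidean norm. It is the limit, as $k\to\infty$, of the unique
minimizer of $|\veY|^2+k|\veY\vea_J-\veb_J|^2$ over $\caB_{|J|}$, which is
continuous in $(\vea_J,\veb_J)$.
\end{proof}

\subsubsection{Construction of an optimal permutation}

Adding a constant to the $r_i$, we assume that $\veL(\veS)\in\cbK$ for all
$\veS\in\cbS$. Since $\bm{\mu}$ may vanish, $\veL(\veS)$ can be reducible even
when $\veS$ is not. To cover this case we argue by induction on subsystems.

For a nonempty $H\subset[N]$, let $\veL_H(\veS)$ be the $H\times H$ block of
$\veL(\veS)$, and $\lambda_H(\veS)=\lambda(\veL_H(\veS))$. For a measurable
periodic family of sets $F(t,x)\subset[N]$, let $\cbS_F$ be the set of
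$\veS\in\cbS$ such that, almost everywhere, $s_{i,i}=1$ for all $i\notin F$.
Such a matrix is doubly stochastic on $F\times F$ and agrees with the identity
elsewhere. Theorem \ref{thm:optim} is the case $H=F=[N]$ of the following
statement.

\begin{prop}
If $H\subset F(t,x)$ for all $(t,x)$, then $\lambda_H$ attains its minimum and
its maximum over $\cbS_F$ at elements of $\cbS_F\cap\cbS_{\{0,1\}}$.
\end{prop}

\begin{proof}
Fix one of the two problems. The set $\cbS_F$ is convex and weak-$\star$
compact, so optimizers exist by Lemma \ref{lem:spectral}(i). We use induction
on $|H|$; the case $|H|=1$ falls under Step 1.

\step{Step 1: when $\veL_H(\veS)$ is irreducible for every optimizer $\veS$}
Write $\veu_{\veS},\vev_{\veS}$ for the eigenfunctions associated with
$\veL_H(\veS)$, extended by zero outside $H$. Identity \eqref{eq:duality}
becomes
\begin{equation}\label{eq:dualityS}
 (\lambda_H(\veS_1)-\lambda_H(\veS_2))\int\vev_{\veS_1}^\upT\veu_{\veS_2}
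 =\int\vev_{\veS_1}^\upT(\veS_2-\veS_1)\diag(\bm{\mu})\veu_{\veS_2}.
\end{equation}
By Lemma \ref{lem:spectral}(iii), the integral on the left is positive
whenever $\veS_1$ or $\veS_2$ is an optimizer.

Let $\veS$ be an optimizer, $\vea=\diag(\bm{\mu})\veu_{\veS}$ and
$\veb=\veS\vea$. Lemma \ref{lem:sorting}, applied at each point to the indices
in $F(t,x)$, yields $\veS'\in\cbS_F$ and $\veP\in\cbS_F\cap\cbS_{\{0,1\}}$. We
use \eqref{eq:dualityS} three times, always with $\veS_1=\veS'$, and we write
$\vev=\vev_{\veS'}$.

First take $\veS_2=\veS$. The right-hand side vanishes because
$\veS'\vea=\veS\vea$, so $\veS'$ is an optimizer. For the same reason
$\veL_H(\veS')\veu_{\veS}=\veL_H(\veS)\veu_{\veS}$, and
$\veu_{\veS'}=\veu_{\veS}$ by Lemma \ref{lem:spectral}(iv).

Next take $\veS_2=\veS'+\varepsilon(\veY-\veS')$ with $\veY\in\cbS_F$, divide
by $\varepsilon$ and let $\varepsilon\to 0^+$. By Lemma
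\ref{lem:spectral}(iv), the integral $\int\vev^\upT(\veY\vea-\veb)$ is
nonpositive for all $\veY$ if we minimize, and nonnegative for all $\veY$ if
we maximize. We may choose $\veY=\veS'$ outside an arbitrary measurable set on
which $F$ is constant, and $\veY$ equal on that set to any element of a
countable dense family of admissible constant matrices. Hence, almost
everywhere, $\vev$ satisfies the extremality condition of Lemma
\ref{lem:sorting}, and $\vev^\upT\veS'=\vev^\upT\veP$.

Finally take $\veS_2=\veP$. The right-hand side vanishes, so $\veP$ is an
optimizer.

\step{Step 2: when $\veL_H(\veS)$ is reducible for some optimizer $\veS$}
There is a partition of $H$ into nonempty sets $I,J$ such that, almost
everywhere, $s_{i,j}=0$ on $J\times I^+$, where
$I^+(t,x)=\{j\in I\ |\ \mu_j(t,x)>0\}$. Note that $\veL_I(\veS)$ depends only
on the columns of $\veS$ indexed by $I^+$, and $\veL_J(\veS)$ only on the rows
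indexed by $J$.

These columns are supported in $F\setminus J$. Complete them into
$\veS^I\in\cbS_{F\setminus J}$ by sharing the missing mass of each row equally
among the other columns in $F\setminus J$; if there is no other column, no
mass is missing. Likewise, the rows indexed by $J$ are supported in
$F\setminus I^+$ and can be completed into $\veS^J\in\cbS_{F\setminus I^+}$.
By Lemma \ref{lem:spectral}(ii),
\[
 \lambda_H(\veS)=\min\left(\lambda_I(\veS^I),\lambda_J(\veS^J)\right).
\]

Since $I\subset F\setminus J$ and $J\subset F\setminus I^+$, the induction
hypothesis gives permutation-valued optimizers $\veP^I$ of $\lambda_I$ in
$\cbS_{F\setminus J}$ and $\veP^J$ of $\lambda_J$ in $\cbS_{F\setminus I^+}$.
Let $\veP=\veP^I\veP^J\in\cbS_F\cap\cbS_{\{0,1\}}$. As $\veP^J$ fixes the
indices in $I^+$, the columns of $\veP$ indexed by $I^+$ are those of
$\veP^I$, and they vanish on $J$. As $\veP^I$ fixes the indices in $J$, the
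rows of $\veP$ indexed by $J$ are those of $\veP^J$. Thus $\veL_H(\veP)$ is
block triangular and
\[
 \lambda_H(\veP)=\min\left(\lambda_I(\veP^I),\lambda_J(\veP^J)\right).
\]
This is at most $\lambda_H(\veS)$ if we minimize, and at least
$\lambda_H(\veS)$ if we maximize. In both cases $\veP$ is an optimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon. On positive solutions of elliptic equations with
periodic coefficients in $\R^n$, spectral results and extensions to elliptic
operators on Riemannian manifolds. In \emph{Differential Equations
(Birmingham, Ala., 1983)}, pages 7--17. North-Holland, 1984.

\bibitem{AHHNS} J.~Axtell, L.~Han, D.~Hershkowitz, M.~Neumann, and N.-S.~Sze.
Optimization of the spectral radius of a product for nonnegative matrices.
\emph{Linear Algebra Appl.}, 430:1442--1451, 2009.

\bibitem{BarlesPerthame} G.~Barles and B.~Perthame. Exit time problems in
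optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.},
26:1133--1148, 1988.

\bibitem{BR} H.~Berestycki and L.~Rossi. Generalizations and properties of the
principal eigenvalue of elliptic operators in unbounded domains. \emph{Comm.
Pure Appl. Math.}, 68:1014--1065, 2015.

\bibitem{DDG} L.~Deng, A.~Ducrot, and Q.~Griette. Front propagation into
unstable states for periodic monotone reaction-diffusion systems.
arXiv:2503.11369.

\bibitem{Evans} L.~C. Evans. The perturbed test function method for viscosity
solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A},
111:359--375, 1989.

\bibitem{GM} L.~Girardin and I.~Mazari-Fouquer. Generalized principal
eigenvalues of space-time periodic, weakly coupled, cooperative, parabolic
operators. arXiv:2109.09578.

\bibitem{GrietteMatano} Q.~Griette and H.~Matano. Propagation dynamics of
solutions to spatially periodic reaction-diffusion systems with hybrid
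nonlinearity. arXiv:2108.10862.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, 1934.

\bibitem{Kingman} J.~F.~C. Kingman. A convexity property of positive matrices.
\emph{Quart. J. Math. Oxford}, 12:283--284, 1961.

\bibitem{KR} M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant
a cone in a Banach space. \emph{Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem{Krylov} N.~V. Krylov. \emph{Lectures on Elliptic and Parabolic
Equations in Sobolev Spaces}. American Mathematical Society, 2008.

\bibitem{Lieberman} G.~M. Lieberman. \emph{Second Order Parabolic Differential
Equations}. World Scientific, 1996.

\bibitem{Nadin} G.~Nadin. The principal eigenvalue of a space-time periodic
parabolic operator. \emph{Ann. Mat. Pura Appl.}, 188:269--295, 2009.

\bibitem{NS} M.~Neumann and N.-S.~Sze. Optimization of the spectral radius of
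nonnegative matrices. \emph{Oper. Matrices}, 1:593--601, 2007.

\bibitem{Newburgh} J.~D. Newburgh. The variation of spectra. \emph{Duke Math.
J.}, 18:165--176, 1951.

\bibitem{Nussbaum} R.~D. Nussbaum. Convexity and log convexity for the
spectral radius. \emph{Linear Algebra Appl.}, 73:59--122, 1986.

\bibitem{PR} A.~Piatnitski and V.~Rybalko. On the first eigenpair of
singularly perturbed operators with oscillating coefficients. arXiv:1206.3754.

\bibitem{Pinchover} Y.~Pinchover. Topics in the theory of positive solutions
of second-order elliptic and parabolic partial differential equations.
arXiv:math/0512430.

\bibitem{PW} M.~H. Protter and H.~F. Weinberger. \emph{Maximum Principles in
Differential Equations}. Springer, 1984.

\bibitem{VoXin} H.-H.~Vo and M.-Z.~Xin. Generalized principal eigenvalues of
spatially periodic nonlocal operators with applications to noncooperative KPP
systems. arXiv:2611.01667.

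\end{thebibliography}

\end{document}
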